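\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bB}{{\bf B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[Biminimal submanifolds and volume growth]{Biminimal properly immersed submanifolds\\ and the volume growth of manifolds\\ of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a complete Riemannian manifold of non-positive sectional curvature, and let $V(\rho)$ be the volume of a ball of radius $\rho$ in its universal covering. We prove that if $\int^\infty \rho\,d\rho/\log V(\rho)=\infty$, then every non-negative biminimal (in particular, every biharmonic) properly immersed submanifold of $N$ is minimal. No lower curvature bound is assumed. It follows that the subquadratic curvature bound in Maeta's theorem can be replaced by $K^N\geq -G(\dist_N(\cdot,q_0))$ with $G$ non-decreasing and $\int^\infty G^{-1/2}=\infty$. Both integral conditions are optimal: the conclusion fails, even for biharmonic hypersurfaces, for every monotone growth bound that violates them. We also show that the volume condition can neither be weakened to stochastic completeness nor be imposed on $N$ instead of its universal covering.
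\end{abstract}

\maketitle

\section{\bf Introduction}\label{intro}

Let $\phi:(M^m,g)\to(N^n,h)$ be a smooth map with tension field $\tau(\phi)$. Its energy and bi-energy are
$$E(\phi)=\frac12\int_M|d\phi|^2dv_g,\qquad E_2(\phi)=\frac12\int_M|\tau(\phi)|^2dv_g .$$
Critical points of $E_2$ are called {\em biharmonic maps}. By G.~Y.~Jiang \cite{Jiang}, they are the solutions of
$$\tau_2(\phi):=\Delta^\phi\tau(\phi)+\sum_{i=1}^mR^N(\tau(\phi),d\phi(e_i))d\phi(e_i)=0 .$$
Here $\{e_i\}$ is a local orthonormal frame, $\Delta^\phi$ is the trace of the second covariant derivative, and $R^N(X,Y)=[\nabla^N_X,\nabla^N_Y]-\nabla^N_{[X,Y]}$. An isometric immersion with mean curvature vector $\bH$ has $\tau(\phi)=m\bH$, so minimal submanifolds are biharmonic.

B.-Y.~Chen \cite{Chen} conjectured the converse for submanifolds of $\mathbb E^n$. For hypersurfaces of Euclidean and hyperbolic spaces, proofs of the converse have recently appeared (cf.~\cite{FHY}, \cite{Wang}). In spaces of variable non-positive curvature the local statement is false, by Y.-L.~Ou and L.~Tang \cite{OT}. This led S.~Maeta \cite{Maeta} to the following global problem.

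\begin{conj}\label{global}
If $N$ has non-positive sectional curvature, then its complete biharmonic submanifolds are minimal.
\end{conj}

Many results on this problem use only the normal part of the equation. They therefore apply to the following larger class, due to E.~Loubeau and S.~Montaldo.

\begin{defi}[\cite{LM}]
Let $\lambda\in\R$. An isometric immersion $\phi$ is {\em $\lambda$-biminimal} if it is critical for $E_2+\lambda E$ under normal variations, that is, if $[\tau_2(\phi)]^\perp=\lambda\tau(\phi)$. It is {\em non-negative biminimal} if this holds for some $\lambda\geq0$, and {\em free biminimal} if it holds for $\lambda=0$.
\end{defi}

We study {\em proper} immersions, those for which preimages of compact sets are compact. K.~Akutagawa and Maeta \cite{AM} proved Chen's conjecture for them, and Maeta extended this to curved spaces.

\begin{thm}[\cite{Maeta}]\label{Maeta thm}
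Suppose that $N$ is complete and that, for some $L>0$, $0\leq\alpha<2$ and $q_0\in N$, its sectional curvature satisfies
\begin{equation}\label{poly}
-L(1+\dist_N(\cdot,q_0)^2)^{\alpha/2}\leq K^N\leq0 .
\end{equation}
Then every non-negative biminimal properly immersed submanifold of $N$ is minimal.
\end{thm}

The later extensions by Maeta \cite{Maeta2} and Y.~Luo \cite{Luo2} keep the lower bound in \eqref{poly} with $\alpha<2$. Another line of work imposes conditions on $M$, such as integrability of $\bH$ or polynomial volume growth (cf.~\cite{NU}, \cite{Luo1}, \cite{DDW}). We remove the lower curvature bound, and we still assume nothing about $M$ except properness. What matters is the volume growth of the ambient space.

\begin{defi}
Let $N$ be complete with $K^N\leq0$. Let $V(\rho)$ be the volume of the ball of radius $\rho$ about a fixed point of the universal covering $\widetilde N$. We say that $\widetilde N$ satisfies {\em Grigor'yan's condition} if
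\begin{equation}\label{Gri}
\int^\infty\frac{\rho\,d\rho}{\log V(\rho)}=\infty .
\end{equation}
\end{defi}

This is A.~Grigor'yan's test for stochastic completeness \cite{Gri}. It holds, for example, if $V(\rho)\leq\exp(C\rho^2\log\rho)$ for large $\rho$. Our main theorem reads as follows.

\begin{thm}\label{main}
Let $N$ be a complete Riemannian manifold with $K^N\leq-\kappa$ for a constant $\kappa\geq0$, and suppose that $\widetilde N$ satisfies Grigor'yan's condition. Then every $\lambda$-biminimal properly immersed submanifold $M^m$ of $N$ satisfies
\begin{equation}\label{bound}
|\bH|^2\leq\max\Big\{0,\,-\kappa-\frac\lambda m\Big\}.
\end{equation}
In particular, every non-negative biminimal, and hence every biharmonic, properly immersed submanifold of $N$ is minimal.
\end{thm}

We deduce this from Theorem \ref{covering}, which holds in every Hadamard manifold and only counts the unit balls needed to cover the image of $M$.

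\begin{cor}\label{curv}
Let $N$ be complete with $-G(\dist_N(\cdot,q_0))\leq K^N\leq0$, where $G$ is positive and non-decreasing and $\int_0^\infty G^{-1/2}=\infty$. Then every non-negative biminimal properly immersed submanifold of $N$ is minimal.
\end{cor}

\begin{rmk}
The corollary covers $\alpha=2$ in \eqref{poly}, and also $G(\rho)=L(1+\rho^2)\log^2(2+\rho)$. Theorem \ref{main} does not follow from any result that assumes a fixed lower curvature bound. Indeed, consider $dr^2+f(r)^2g_{S^{n-1}}$, where $f(r)=r$ near $0$ and $f''\geq0$ consists of tall thin bumps with $\int f''<\infty$. This Hadamard manifold has $V(\rho)\leq C\rho^n$, while its radial curvature $-f''/f$ tends to $-\infty$ along a sequence as fast as we like. Note also that totally umbilical hypersurfaces of the space form of curvature $-\kappa$ give equality in \eqref{bound}.
\end{rmk}

Neither of the two integral conditions can be relaxed at all.

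\begin{thm}\label{sharp}
Let $n>m\geq2$ and $\lambda\geq0$. Let $G,v:[0,\infty)\to(0,\infty)$ be any non-decreasing functions with
$$\int_0^\infty\frac{d\rho}{\sqrt{G(\rho)}}<\infty,\qquad\int_0^\infty\frac{\rho\,d\rho}{v(\rho)}<\infty .$$
Then there are a Hadamard manifold $N^n$ and a point $q_0\in N$ with
$$K^N\geq-G(\dist_N(\cdot,q_0)),\qquad \log V(\rho)\leq v(\rho)\ \text{ for large }\rho,$$
and a proper isometric embedding $\phi:M^m\to N$ such that $\tau_2(\phi)=\lambda\tau(\phi)$ and $\bH$ vanishes nowhere.
\end{thm}

Thus Theorem \ref{Maeta thm} is true exactly for $\alpha\leq2$. The thresholds are the same for each $\lambda\geq0$, and the same for biharmonic as for biminimal submanifolds. The examples are complete, so Conjecture \ref{global} does not hold without a further hypothesis.

Two natural strengthenings of Theorem \ref{main} remain. One could assume only stochastic completeness, or one could impose \eqref{Gri} on the balls of $N$ itself. Both are false.

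\begin{thm}\label{limits}
{\rm(i)} For every $m\geq2$, some stochastically complete Hadamard manifold of dimension $m+2$ contains a properly embedded biharmonic submanifold of dimension $m$ whose mean curvature vanishes nowhere.

{\rm(ii)} Some complete $4$-manifold of non-positive sectional curvature and finite volume contains a properly embedded free biminimal surface whose mean curvature vanishes nowhere.
\end{thm}

We do not claim that the surface in (ii) is biharmonic.

Section \ref{Pre} collects the formulas we need. Theorem \ref{main} and Corollary \ref{curv} are proved in Section \ref{Proof}, Theorem \ref{sharp} in Section \ref{Sharp}, and Theorem \ref{limits} in Section \ref{Other}.

\section{\bf Preliminaries}\label{Pre}

Ambient manifolds are connected, Laplacians are non-positive operators, and $C$ denotes a positive constant that may change from line to line.

Let $\phi:M^m\to N^n$ be an isometric immersion with second fundamental form $B$, shape operators $A_\xi$ and normal connection $\nabla^\perp$. By the Gauss and Weingarten formulas, $\phi$ is $\lambda$-biminimal if and only if
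\begin{equation}\label{bimin}
\Delta^\perp\bH-\sum_{i=1}^mB(A_{\bH}e_i,e_i)+\Big[\sum_{i=1}^mR^N(\bH,e_i)e_i\Big]^\perp=\lambda\bH
\end{equation}
(cf.~\cite{Maeta}). Composition with a totally geodesic isometric immersion preserves $\tau$ and $\tau_2$. Hence it preserves biharmonicity and $\lambda$-biminimality.

Suppose that $M$ is a hypersurface with unit normal $\xi$. Put $A=A_\xi$ and $w=\tr A$, so that $\tau(\phi)=w\xi$. We identify symmetric $2$-tensors with endomorphisms by means of $g$. We have
$$\Delta^\phi(w\xi)=(\Delta w-|A|^2w)\xi-2A\nabla w-w\dv A .$$
By the Codazzi equation, the tangential part of $\sum_iR^N(\xi,e_i)e_i$ is $\nabla w-\dv A$. This gives the known formula (cf.~\cite{Ou}, \cite{LMO})
\begin{equation}\label{hyp}
\tau_2(\phi)=\big\{\Delta w-(|A|^2-\Ric^N(\xi,\xi))w\big\}\xi-2\dv\Big(wA-\frac{w^2}4g\Big).
\end{equation}
If $h=dt^2+g_t$ and $\xi=\partial_t$, then the slices have $A=-\frac12g_t^{-1}\partial_tg_t$. The Riccati equation $\Ric^N(\xi,\xi)=\partial_t\tr A-|A|^2$ then becomes
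\begin{equation}\label{Ricc}
|A|^2-\Ric^N(\xi,\xi)=\tfrac12\tr_{g_t}\partial_t^2g_t .
\end{equation}

A {\em Hadamard manifold} is a complete simply connected manifold with $K^N\leq0$. In such a manifold we fix a point $q_0$ and write $r=\dist_N(\cdot,q_0)$ and $\bB_\rho=\{r<\rho\}$. We use the following comparison results (cf.~\cite{Sakai}). All geodesics minimize. For each point $y$, the function $\dist_N(\cdot,y)$ is convex, and it is smooth away from $y$. Every ball of radius $\rho$ has volume at least the Euclidean value $\omega_n\rho^n$. Finally, if $K^N\geq-G(r)$ with $G$ positive and non-decreasing, then Bishop's inequality gives $V(\rho)\leq\omega_n\rho^n\exp((n-1)\rho\sqrt{G(\rho)})$, and so
\begin{equation}\label{Bishop}
\log V(\rho)\leq n\rho\sqrt{G(\rho)}\qquad\text{for large }\rho .
\end{equation}

\section{\bf Proof of main theorem}\label{Proof}

In \cite{Maeta}, the lower curvature bound serves to bound $\Hess r$ from above. No such bound is available here. We use instead that, on a ball in a Hadamard manifold, $r$ is a supremum of {\em concave} $1$-Lipschitz functions. Up to a bounded error, finitely many of them suffice. We smooth their maximum by the log-sum-exp formula, which is familiar from convex optimization (cf.~\cite{Nes}). The resulting Hessian bound involves only the logarithm of their number.

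For a non-empty subset $Z$ of a Hadamard manifold, let $D_Z(\rho)$ be the least number of closed unit balls that cover $Z\cap\overline{\bB}_\rho$. Put
$$\ell_Z(\rho)=\log(2+D_Z(\rho)).$$
This is a non-decreasing function of $\rho$.

\begin{lemm}\label{soft}
Let $(N,h)$ be a Hadamard manifold, let $R\geq4$, and suppose that $Z$ meets $\overline{\bB}_{4R}$. Then there is a smooth function $\psi$ on $\bB_{5R}$ such that
$$|\nabla\psi|\leq1,\qquad\Hess\psi\leq\frac{2\ell_Z(4R)}R\,h,$$
and $|\psi-r|\leq R/2$ on $Z\cap\overline{\bB}_{4R}$.
\end{lemm}

\begin{proof}
Cover $Z\cap\overline{\bB}_{4R}$ by $D=D_Z(4R)$ closed unit balls with centers $z_1,\dots,z_D$. Each of them meets $\overline{\bB}_{4R}$, so $r(z_j)\leq4R+1<5R$. Extend a geodesic from $q_0$ through $z_j$ to a point $y_j$ with $r(y_j)=5R$, and set
$$b_j=5R-\dist_N(\cdot,y_j).$$
On $\bB_{5R}$ the function $b_j$ is smooth, $|\nabla b_j|=1$ and $\Hess b_j\leq0$. The triangle inequality gives $b_j\leq r$. Since $b_j(z_j)=r(z_j)$, we also have $b_j\geq r-2$ on the unit ball about $z_j$. Hence
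\begin{equation}\label{maxb}
r-2\leq\max_jb_j\leq r\qquad\text{on }Z\cap\overline{\bB}_{4R}.
\end{equation}
Put $\beta=2\ell_Z(4R)/R$ and
$$\psi=\frac1\beta\log\sum_{j=1}^De^{\beta b_j},\qquad p_j=\frac{e^{\beta b_j}}{\sum_ie^{\beta b_i}} .$$
Then $0\leq\psi-\max_jb_j\leq\beta^{-1}\log D\leq R/2$. Together with \eqref{maxb}, this gives the last assertion. Since $p_j>0$ and $\sum_jp_j=1$, the form $d\psi=\sum_jp_jdb_j$ has norm at most $1$, and
\[
\Hess\psi=\sum_jp_j\Hess b_j+\beta\Big(\sum_jp_j\,db_j\otimes db_j-d\psi\otimes d\psi\Big)\leq\beta h .\qedhere
\]
\end{proof}

\begin{lemm}\label{exhaust}
Let $\phi:M^m\to N$ be a proper isometric immersion into a Hadamard manifold, and suppose that
\begin{equation}\label{entropy}
\int_1^\infty\frac{\rho\,d\rho}{\ell_{\phi(M)}(\rho)}=\infty .
\end{equation}
Then there is a smooth proper function $\gamma:M\to[0,\infty)$ with
\begin{equation}\label{gamma}
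|\nabla\gamma|\leq C,\qquad\Delta\gamma\leq C\sqrt{1+|\bH|^2}.
\end{equation}
\end{lemm}

\begin{proof}
Write $Z=\phi(M)$ and $\ell=\ell_Z$, and write $r$ also for $r\circ\phi$. Fix a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. For large $R$, take $\psi$ from Lemma \ref{soft} and define a function on $M$ by
$$\chi_R=\chi\Big(\frac{\psi\circ\phi}R\Big)\ \text{ on }\{r<4R\},\qquad\chi_R=1\ \text{ on }\{r\geq4R\}.$$
It vanishes on $\{r\leq3R/2\}$ and equals $1$ on $\{r\geq7R/2\}$. In particular, it is smooth. We have
$$\Delta(\psi\circ\phi)=\sum_{i=1}^m\Hess\psi(e_i,e_i)+m\langle\nabla\psi,\bH\rangle\leq\frac{2m\,\ell(4R)}R+m|\bH| .$$
Since $\chi'\geq0$ and $\ell\geq\log2$, it follows that
\begin{equation}\label{cut}
|\nabla\chi_R|\leq\frac CR,\qquad\Delta\chi_R\leq C\Big(\frac{\ell(4R)}{R^2}+\frac{|\bH|}R\Big),
\end{equation}
with $C$ independent of $R$.

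Let $R_k=4^k$. For a sufficiently large $k_0$, set
$$\gamma=\sum_{k\geq k_0}a_k\chi_{R_k},\qquad a_k=\min\Big\{R_k,\frac{R_k^2}{\ell(R_{k+1})}\Big\}.$$
The sum is locally finite. The derivatives of its terms are supported in the pairwise disjoint sets $\{3R_k/2\leq r\leq7R_k/2\}$. Therefore \eqref{cut} implies \eqref{gamma}. Moreover,
$$\int_{R_{k+1}}^{R_{k+2}}\frac{\rho\,d\rho}{\ell(\rho)}\leq\frac{128R_k^2}{\ell(R_{k+1})},$$
so \eqref{entropy} gives $\sum_ka_k=\infty$. As $\gamma\geq a_{k_0}+\dots+a_k$ on $\{r\geq R_{k+1}\}$, the function $r$ is bounded on each sublevel set of $\gamma$. These sets are compact because $\phi$ is proper.
\end{proof}

The next lemma combines two known devices. One is the derivation of the Omori--Yau maximum principle from an exhaustion function, as in S.~Pigola, M.~Rigoli and A.~G.~Setti \cite{PRS}. The other is the passage to a negative power of $1+u$, which goes back to S.-Y.~Cheng and S.-T.~Yau \cite{CY}. Proper immersions are treated in \cite{PRS} under a lower curvature bound and a growth bound on $\bH$. Here the term $|\bH|$ in \eqref{gamma} is absorbed by the nonlinearity.

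\begin{lemm}\label{Liouville}
Suppose that a submanifold $M$ carries a smooth proper function $\gamma\geq0$ satisfying \eqref{gamma}. If $u=|\bH|^2$ satisfies $\Delta u\geq ku(u-c)$ for constants $k>0$ and $c\geq0$, then $u\leq c$.
\end{lemm}

\begin{proof}
Put $F=(1+u)^{-1/2}$. For $\ep>0$, the function $F+\ep\gamma$ attains its minimum at some point $p_\ep$. For every $x\in M$ we have $F(p_\ep)\leq F(x)+\ep\gamma(x)$. Hence $F(p_\ep)\to\inf F$ as $\ep\to0$, that is, $u(p_\ep)\to\sup u\in[0,\infty]$.

At $p_\ep$, \eqref{gamma} gives $|\nabla F|\leq C\ep$ and $\Delta F\geq-C\ep/F$. Since $u=F^{-2}-1$, at this point
$$\frac{ku(u-c)}{(1+u)^2}\leq F^4\Delta u=6|\nabla F|^2-2F\Delta F\leq6C^2\ep^2+2C\ep .$$
If $c<\sup u\leq\infty$, the left side has a positive limit as $\ep\to0$. This is a contradiction.
\end{proof}

The differential inequality we need is Maeta's \cite{Maeta}, with the terms in $\kappa$ and $\lambda$ retained.

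\begin{lemm}\label{key}
If $K^N\leq-\kappa$ and $M^m$ is $\lambda$-biminimal, then
$$\Delta|\bH|^2\geq2m|\bH|^2\Big(|\bH|^2+\kappa+\frac\lambda m\Big).$$
\end{lemm}

\begin{proof}
By \eqref{bimin},
$$\tfrac12\Delta|\bH|^2=|\nabla^\perp\bH|^2+|A_\bH|^2-\sum_{i=1}^m\langle R^N(\bH,e_i)e_i,\bH\rangle+\lambda|\bH|^2 .$$
Since $\tr A_\bH=m|\bH|^2$, we have $|A_\bH|^2\geq m|\bH|^4$. Each term of the sum is at most $-\kappa|\bH|^2$.
\end{proof}

Lemmas \ref{exhaust}, \ref{Liouville} and \ref{key} do not require $M$ to be connected. Together they prove the following result.

\begin{thm}\label{covering}
Let $N$ be any Hadamard manifold with $K^N\leq-\kappa\leq0$. Every $\lambda$-biminimal proper isometric immersion $\phi:M^m\to N$ whose image satisfies \eqref{entropy} satisfies \eqref{bound}. In particular, it is minimal if $\lambda\geq-m\kappa$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
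Let $\pi:\widetilde N\to N$ be the universal covering, and put
$$\widetilde M=\{(x,q)\in M\times\widetilde N:\phi(x)=\pi(q)\},\qquad\tilde\phi(x,q)=q .$$
Then $\widetilde M$ covers $M$, and $\tilde\phi$ is a $\lambda$-biminimal isometric immersion. It is proper: for compact $Q\subset\widetilde N$, the set $\tilde\phi^{-1}(Q)$ is closed in the compact set $\phi^{-1}(\pi(Q))\times Q$.

Choose a maximal subset of $\overline{\bB}_\rho\subset\widetilde N$ whose points are at mutual distance at least $1$. The closed unit balls about these points cover $\overline{\bB}_\rho$. The open balls of radius $1/2$ about them are disjoint, lie in $\bB_{\rho+1}$, and have volume at least $2^{-n}\omega_n$. So for every $Z\subset\widetilde N$,
$$D_Z(\rho)\leq2^n\omega_n^{-1}V(\rho+1).$$
Thus $\ell_Z(\rho)\leq2\log V(\rho+1)$ for large $\rho$, and \eqref{Gri} implies \eqref{entropy} for $\tilde\phi$. Theorem \ref{covering} gives \eqref{bound} on $\widetilde M$, and hence on $M$.
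\end{proof}

\begin{proof}[Proof of Corollary \ref{curv}]
The map $\pi$ does not increase distances and $G$ is non-decreasing. So $\widetilde N$ satisfies the same curvature bounds with respect to a lift of $q_0$. By \eqref{Bishop}, it satisfies \eqref{Gri}.
\end{proof}

\section{\bf Sharpness of the growth conditions}\label{Sharp}

This section contains the proof of Theorem \ref{sharp}. We first construct the induced metric of a hypersurface, then its shape operator, and finally the ambient metric. Throughout, $m\geq2$, and $G$ is positive and non-decreasing with $\int_0^\infty G^{-1/2}<\infty$. The induced metric is one of the usual stochastically incomplete model metrics (cf.~\cite{Gri}).

\begin{lemm}\label{model}
There is a complete metric $g=ds^2+f(s)^2g_{S^{m-1}}$ on $M=\R^m$, with $f=\sinh s$ for $s\leq1$, such that $-C_0G(s)\leq K^M\leq-1$ for a constant $C_0$, and such that $\mu=f'/f$ satisfies
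\begin{equation}\label{mu}
\mu\geq1,\qquad\lim_{s\to\infty}\frac{\mu'}{\mu^2}=0,\qquad\int_1^\infty\frac{ds}\mu<\infty .
\end{equation}
\end{lemm}

\begin{proof}
Extend $G$ by $G(0)$ to negative arguments. Let $\theta$ be the convolution of $G^{-1/2}$ with a smooth probability density supported in $[0,1]$. Then $\theta$ is smooth and non-increasing, and
$$G(s)^{-1/2}\leq\theta(s)\leq G(s-1)^{-1/2},\qquad|\theta'(s)|\leq CG(s-1)^{-1/2}\to0 .$$
Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The function $\sigma=\zeta/\theta$ is non-decreasing and satisfies
$$0\leq\sigma\leq\sqrt G,\qquad\sigma'/\sigma^2\to0,\qquad\int_2^\infty\frac{ds}\sigma<\infty .$$
Set $f(s)=\sinh s\cdot\exp\int_0^s\sigma$. Then $\mu=\coth s+\sigma$, which gives \eqref{mu}. The eigenvalues of the curvature operator are the radial curvature and, if $m\geq3$, the tangential curvature. They are, respectively,
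$$-(1+2\sigma\coth s+\sigma^2+\sigma')\qquad\text{and}\qquad f^{-2}-\mu^2 .$$
Both are at most $-1$, both equal $-1$ for $s\leq1$, and both are $O(G(s))$ as $s\to\infty$.
\end{proof}

\begin{lemm}\label{tensor}
Let $\Lambda>0$. On $(M,g)$ there are a smooth function $w\geq1$ and a smooth symmetric $2$-tensor $S$ such that
\begin{equation}\label{wS}
\tr S=w,\qquad\Delta w=\Lambda w,\qquad\dv\Big(wS-\frac{w^2}4g\Big)=0 .
\end{equation}
The tensors $S$, $\nabla S$ and $\nabla^2S$ are bounded. At each point $S$ is a linear combination of $g$ and $ds^2$, and at the origin it is a multiple of $g$.
\end{lemm}

\begin{proof}
Let $w=w(s)$ be the radial solution of $\Delta w=\Lambda w$ with $w(0)=1$. Near the origin it is a radial eigenfunction of hyperbolic space, so it is even and analytic in $s$. From $(f^{m-1}w')'=\Lambda f^{m-1}w$ we get $w'\geq0$ and $w\geq1$. Define
$$z=\frac{m-4}{4(m-1)}\,f^{-m}\int_0^sf^m(w^2)',\qquad S=\frac wmg+\frac zw\Big(ds^2-\frac1mg\Big).$$
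Near $0$ the function $z/s^2$ is even and analytic, and $s\,ds$ is a smooth form. Hence $S$ is smooth. Clearly $\tr S=w$, and
\begin{equation}\label{zeq}
z'+m\mu z=\frac{m-4}{4(m-1)}(w^2)' .
\end{equation}
Since $\nabla ds=\mu(g-ds^2)$, we obtain
$$\dv\Big(wS-\frac{w^2}4g\Big)=\Big\{\frac{4-m}{4m}(w^2)'+\frac{m-1}m(z'+m\mu z)\Big\}ds=0 .$$

For the bounds we use the following fact on $[1,\infty)$, where $a>0$ and $j\geq0$:
\begin{equation}\label{ode}
y'+a\mu y\leq C\mu^{-j}\quad\Longrightarrow\quad y\leq C'\mu^{-j-1}\ \text{ for some }C'.
\end{equation}
Indeed, by \eqref{mu}, $Y=\mu^{-j-1}$ satisfies $Y'+a\mu Y\geq\frac a2\mu^{-j}$ on some interval $[s_0,\infty)$. So for large $C'$, the function $f^a(y-C'Y)$ is negative on $[1,s_0]$ and non-increasing on $[s_0,\infty)$.

The function $y=w'/w\geq0$ satisfies $y'+(m-1)\mu y=\Lambda-y^2\leq\Lambda$. By \eqref{ode}, $y=O(\mu^{-1})$. This is integrable, so $w$ is bounded. Therefore
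$$w'=O(\mu^{-1}),\qquad w''=\Lambda w-(m-1)\mu w'=O(1).$$
Now apply \eqref{ode} to $\pm z$, and then use \eqref{zeq} and its derivative. We get
$$z=O(\mu^{-2}),\qquad z'=O(\mu^{-1}),\qquad z''=O(1),$$
and the same three bounds hold for $z/w$. For $s\geq1$ we have $|\nabla(ds^2)|=O(\mu)$ and $|\nabla^2(ds^2)|=O(\mu^2)$. Also, $|\Hess F|\leq|F''|+C\mu|F'|$ for every radial function $F$. Thus $S$, $\nabla S$ and $\nabla^2S$ are bounded.
\end{proof}

Fix a smooth function $\eta$ supported in $[-1,1]$ with $\eta(t)=t$ near $0$. On $\R\times M$ consider
\begin{equation}\label{hep}
h_\ep=dt^2+\cosh^2t\;g-2\ep\,\eta(t)S .
\end{equation}
The curvature of $h_0$ is unbounded, so the effect of the perturbation has to be estimated relative to it.

\begin{lemm}\label{perturb}
For small $\ep>0$ we have $h_\ep\geq\frac14h_0$, and the sectional curvature $K^\ep$ of $h_\ep$ satisfies $-2C_0G(s)\leq K^\ep\leq-\frac12$.
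\end{lemm}

\begin{proof}
Norms are taken with respect to $h_0$, and all terms $O(\ep)$ are uniform on $\R\times M$. On $\{|t|\leq1\}$, the connection $\nabla^0$ of $h_0$ differs from that of $dt^2+g$ by a bounded tensor with bounded covariant derivative. By Lemma \ref{tensor}, $\eta S$ and its first two $\nabla^0$-derivatives are therefore bounded. So $h_\ep-h_0=O(\ep)$. Moreover, the difference $\Gamma$ of the Levi-Civita connections of $h_\ep$ and $h_0$ satisfies $|\Gamma|+|\nabla^0\Gamma|=O(\ep)$. The difference of the curvature tensors of type $(1,3)$ consists of terms linear in $\nabla^0\Gamma$ and terms quadratic in $\Gamma$. Hence
\begin{equation}\label{Rdiff}
|R^\ep-R^0|=O(\ep).
\end{equation}

At a given point, take an $h_0$-orthonormal basis $e_0=\partial_t,e_1,\dots,e_m$, with $e_1$ parallel to $\partial_s$ if $s>0$. In this basis $h_\ep$ is diagonal, with entries $d_i=1+O(\ep)$. The curvature operator of the warped product $h_0$ is diagonal too:
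$$R^0(e_i,e_j)Z=K_{ij}(Z_je_i-Z_ie_j).$$
Here $K_{0j}=-1$, and $K_{ij}=(K^M_{ij}-\sinh^2t)/\cosh^2t$ for $i,j\geq1$. In particular, $-C_0G(s)\leq K_{ij}\leq-1$.

Let $X,Y$ be $h_0$-orthonormal and put $\omega_{ij}=X_iY_j-X_jY_i$, so that $\sum_{i<j}\omega_{ij}^2=1$. The symmetries of $R^\ep$ and \eqref{Rdiff} give
\begin{align*}
h_\ep(R^\ep(X,Y)Y,X)&=\tfrac12\big\{h_\ep(R^0(X,Y)Y,X)+h_\ep(R^0(Y,X)X,Y)\big\}+O(\ep)\\
&=\sum_{i<j}\frac{d_i+d_j}2K_{ij}\,\omega_{ij}^2+O(\ep).
\end{align*}
The squared $h_\ep$-norm of $X\wedge Y$ is $1+O(\ep)$. Since every $K_{ij}\leq-1$, we conclude that
$$K^\ep(X\wedge Y)=(1+O(\ep))\sum_{i<j}K_{ij}\,\omega_{ij}^2 .$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first reduce the volume bound to a curvature bound. The function $\Theta(\rho)=2\int_{\rho/2}^\infty dt/v(t)$ is positive and non-increasing, and
$$\Theta(\rho)\geq\frac\rho{v(\rho)},\qquad\int_0^\infty\Theta=4\int_0^\infty\frac{t\,dt}{v(t)}<\infty .$$
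Replace $G$ by $\min\{G,(n\Theta)^{-2}\}$. Then $G^{-1/2}$ is still integrable, and $n\rho\sqrt{G(\rho)}\leq v(\rho)$. By \eqref{Bishop}, it now suffices to arrange $K^N\geq-G(r)$. Taking a product with $\mathbb E^{n-m-1}$ preserves this bound, so we may assume that $n=m+1$.

Take $(M,g)$ and $C_0$ from Lemma \ref{model}, and fix $L\geq2$ with $L^2\geq2C_0$. Apply Lemma \ref{tensor} with $\Lambda=m+L^2\lambda$, and then choose $\ep$ as in Lemma \ref{perturb}. The metric $h_\ep$ is complete, so $(\R\times M,h_\ep)$ is a Hadamard manifold.

The properly embedded hypersurface $\{0\}\times M$ has induced metric $g$ and shape operator $A=\ep S$. In particular, $\tr A=\ep w>0$. By \eqref{Ricc} and \eqref{hep}, $|A|^2-\Ric(\xi,\xi)=m$ along it. Hence \eqref{hyp} and \eqref{wS} give
$$\tau_2=\ep(\Lambda-m)w\,\xi=L^2\lambda\,\tau .$$

Finally, let $h=L^2h_\ep$, rescale the induced metric accordingly, and let $q_0$ be the point $t=s=0$. This multiplies $\tau$ by $L^{-2}$ and $\tau_2$ by $L^{-4}$, so now $\tau_2=\lambda\tau$. Since $h\geq h_0$, we have $r\geq s$. Therefore
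\[
0>K^N\geq-2C_0L^{-2}G(s)\geq-G(r).\qedhere
\]
\end{proof}

\section{\bf Other conditions on the ambient manifold}\label{Other}

We now prove the two parts of Theorem \ref{limits}.

\subsection{Stochastic completeness}
We use Khas'minskii's criterion (cf.~\cite{Gri}): a manifold is stochastically complete if it carries a smooth proper function $\Phi\geq1$ with $\Delta\Phi\leq C\Phi$. We embed one of the examples above, totally geodesically, in a Hadamard manifold that satisfies this criterion. For an analogous phenomenon on graphs, see \cite{KL}.

\begin{proof}[Proof of Theorem \ref{limits} {\rm(i)}]
Let $(N_1^n,h_1)$, $n=m+1$, be given by Theorem \ref{sharp} with $\lambda=0$ and $G(r)=(1+r^2)^2$. On $N_1$, the function $\rho=\sqrt{1+r^2}$ is smooth and convex, and $|\nabla\rho|\leq1$. Hessian comparison gives $0\leq\Delta_1\rho\leq C\rho^2$. For a constant $L\geq2$, put
$$N=\R\times N_1,\qquad k=L\rho,\qquad y=kt,\qquad h=dt^2+\cosh^2y\;h_1 .$$
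The metric $h$ is complete, and $\{0\}\times N_1$ is totally geodesic. So it suffices to show that $K^N\leq0$ and that $N$ is stochastically complete.

For fixed $t$, the function $\log\cosh y$ is convex on $N_1$. By the formula for a conformal change of metric, each slice $\{t\}\times N_1$ therefore has non-positive sectional curvature. The slices are umbilical: $\nabla^N_X\partial_t=aX$ with $a=k\tanh y$. Let $X,Y$ be orthonormal and tangent to a slice. The Gauss, Riccati and Codazzi equations give
$$K^N(X\wedge Y)\leq-a^2,\qquad K^N(X\wedge\partial_t)=-k^2,$$
$$|\langle R^N(X,Y)\partial_t,X\rangle|=|Ya|\leq L\,|\tanh y+y\sech^2y|\leq2L|\tanh y|\leq k|a| .$$
Every $2$-plane is spanned by $X$ and $\cos\vartheta\,Y+\sin\vartheta\,\partial_t$ for some such $X,Y$ and some $\vartheta$. Its curvature is thus at most $-(|a\cos\vartheta|-k|\sin\vartheta|)^2\leq0$.

For a function $F=F(t,\rho)$ we have
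$$\Delta F=F_{tt}+nk\tanh y\,F_t+\sech^2y\,\big(|\nabla\rho|_{h_1}^2F_{\rho\rho}+QF_\rho\big),$$
where
$$Q=\Delta_1\rho+(n-2)\rho^{-1}|\nabla\rho|_{h_1}^2\,y\tanh y,\qquad0\leq Q\leq C(\rho^2+|y|).$$
We apply this to $\rho$, $\sech y$ and $t^2/\rho^2$. For the last two, $F_\rho\leq0$, so the term containing $Q$ can be dropped. With $C_1$ independent of $L$, we find
\begin{align*}
\Delta\rho&\leq C_1\rho^2\sech y,\\
\Delta\sech y&\leq-k^2\big((n-1)\tanh^2y+\sech^2y\big)\sech y+y^2\sech^3y\\
&\leq(1-L^2\rho^2)\sech y,\\
\Delta(t^2/\rho^2)&\leq2+2nL|t|/\rho+6t^2/\rho^2 .
\end{align*}
Choose $L$ with $L^2\geq C_1+1$. Then the proper function $\Phi=\rho+\sech y+t^2/\rho^2$ satisfies $\Delta\Phi\leq C\Phi$.
\end{proof}

\subsection{Finite volume}
We construct a surface $\Sigma$ that branches like a tree, and a biminimal graph over it. We then embed $\Sigma$ totally geodesically in a $3$-manifold of finite volume.

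Let $\omega$ range over the cube roots of unity, and let $\varphi_0=b-\frac23\log|z^3-1|$. The metric $e^{2\varphi_0}|dz|^2$ is flat away from the points $\omega$, and it is smooth at $\infty$. For $c\in[\frac12,1]$ we modify $\varphi_0$ in two ways:
\begin{itemize}
\item on $\{0<|z-\omega|\leq\frac12\}$, take its regularized maximum with $\log c-\log|z-\omega|$;
\item on $\{|z|\geq2\}$, take its regularized maximum with $-\log|z|$.
\end{itemize}
Fix the constant $b$ so large that nothing changes near the boundary circles of these regions. The result $\varphi_c$ is smooth and subharmonic on $\{z^3\neq1\}$, and it depends smoothly on $c$. So $g_c=e^{2\varphi_c}|dz|^2$ has non-positive curvature. For a large $L\geq4$ independent of $c$,
$$g_c=\frac{|dz|^2}{|z|^2}\ \text{ if }|z|\geq\frac L2,\qquad g_c=\frac{c^2|dz|^2}{|z-\omega|^2}\ \text{ if }|z-\omega|\leq\frac2L .$$

Put $q=L^{-2}<\frac13$, $T_\omega(z)=\omega+qz$ and $\mathbb D=\{|z|\leq L\}$. For a word $I=\omega_1\cdots\omega_j$ of length $|I|=j\geq1$, let $T_I=T_{\omega_1}\circ\dots\circ T_{\omega_j}$ and $\mathbb D_I=T_I(\mathbb D)$. Let $\mathbb D_\emptyset$ be the Riemann sphere. Define
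$$\Pi_I=\mathbb D_I\setminus\bigcup_\omega\operatorname{int}\mathbb D_{I\omega},\qquad\Sigma=\bigcup_I\Pi_I .$$
Thus $\Sigma$ is the complement in the sphere of a Cantor set $\mathcal C$.

Let $\delta_j=1/(j+1)$ and $c_j=\delta_{j+1}/\delta_j$. On $\Pi_I$ with $|I|=j\geq1$, set $g=\delta_j^2(T_I)_*g_{c_j}$. On $\Pi_\emptyset$, let $g$ be $g_{c_0}$ with the second modification omitted. These metrics fit together smoothly along the {\em necks} $T_I\{L/2\leq|z|\leq2L\}$, which are flat cylinders of circumference $2\pi\delta_j$ and length $\delta_j\log4$. The surface $(\Sigma,g)$ has curvature $K^\Sigma\leq0$. It is complete, because $\sum\delta_j=\infty$.

Let $U_I$ be the union of $\Pi_I$ and the adjacent pieces, with the rescaled metric $\delta_{|I|}^{-2}g$. These surfaces have uniformly bounded geometry and diameter. Their metrics are uniformly equivalent to $q^{-2|I|}$ times the round metric. Let $\mathcal X\subset\mathcal Y$ be the Banach spaces of functions on $\Sigma$ defined by the norms
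$$\|u\|_{\mathcal X}=\sup_\Sigma|u|+\sup_I\delta_{|I|}^{-2}\|du\|_{C^{1,1/2}(U_I)},\qquad\|F\|_{\mathcal Y}=\sup_I\|F\|_{C^{0,1/2}(U_I)} .$$

\begin{lemm}\label{inverse}
The operator $\Delta_g:\mathcal X\to\mathcal Y$ has a bounded linear right inverse $\mathcal R$.
\end{lemm}

\begin{proof}
Let $\|F\|_{\mathcal Y}\leq1$. Let $\nu_I$ be the probability measure on $\mathcal C\cap\mathbb D_I$ with $\nu_I(\mathbb D_{IJ})=3^{-|J|}$ for all words $J$. Put
$$\mu_I=F\,dv_g|_{\Pi_I}-\Big(\int_{\Pi_I}F\,dv_g\Big)\nu_I .$$
Write $i=|I|$. The signed measure $\mu_I$ is supported in $\mathbb D_I$, has total mass $0$, and has total variation at most $C\delta_i^2$. Let $u_I$ be the solution on the sphere of the conformally invariant equation $\Delta u_I\,dv=\mu_I$ with $u_I(\infty)=0$.

We estimate $\nabla u_I$ in the round metric, whose distance we call $d$. The round Green function has gradient $O(d^{-1})$ and mixed second derivatives $O(d^{-2})$. Let $z\in\Pi_J$ with $|J|=j$, and let $k$ be the length of the longest common initial segment of $I$ and $J$.

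Suppose first that $k=i$. The absolutely continuous part of $\mu_I$ has density $O(\delta_i^2q^{-2i})$ on a set of diameter $O(q^i)$. It contributes $O(\delta_i^2q^{-i})$ to $|\nabla u_I(z)|$. For $i\leq l\leq j$, consider the points of $\mathcal C$ whose address shares exactly $l$ initial letters with $J$. They have $\nu_I$-measure at most $3^{i-l}$, and their distance from $z$ is at least $q^l/C$. As $3q<1$, we obtain
$$q^j|\nabla u_I(z)|\leq C\delta_i^2\sum_{l=i}^j3^{i-l}q^{j-l}\leq C\delta_i^2\,3^{i-j}.$$

Suppose next that $k<i$. Unless $\Pi_I$ and $\Pi_J$ are adjacent, we have $d(z,\mathbb D_I)\geq q^k/C$. Since $\mu_I$ has mass $0$, this gives $|\nabla u_I(z)|\leq C\delta_i^2q^iq^{-2k}$, that is,
$$q^j|\nabla u_I(z)|\leq C\delta_i^2\,q^{i-k}q^{j-k}.$$
In the adjacent case we have $k=j=i-1$. The same inequality then follows from the direct bound $|\nabla u_I(z)|\leq C\delta_i^2q^{-i}$, which holds because $d(z,\mathcal C)\geq q^j/C$.

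For given $J$, $i$ and $k$ there are at most $3^{i-k}$ words $I$. Also $\delta_i\leq\delta_k\leq(1+j-k)\delta_j$. Hence
$$\sum_Iq^j|\nabla u_I(z)|\leq C\sum_{k=0}^j\delta_k^2\Big(3^{k-j}+q^{j-k}\sum_{i>k}(3q)^{i-k}\Big)\leq C\delta_j^2 .$$
So $\mathcal RF:=u=\sum_Iu_I$ converges locally in $C^1$ on $\Sigma$, and $\Delta_gu=F$ weakly. In the rescaled metric near $U_J$, we have $|du|\leq C\delta_j^2$ and $\Delta u=\delta_j^2F$. Interior Schauder estimates give $\|du\|_{C^{1,1/2}(U_J)}\leq C\delta_j^2$. Finally, integrating $du$ from the point $\infty$ gives $\sup|u|\leq C\sum_j\delta_j^2<\infty$.
\end{proof}

\begin{lemm}\label{graph}
There is a smooth function $u$ on $\Sigma$ whose graph in $\Sigma\times\R$ is free biminimal and has nowhere vanishing mean curvature.
\end{lemm}

\begin{proof}
Put $W=\sqrt{1+|\nabla u|^2}$. The graph of $u$ has metric $g_u=g+du^2$ and shape operator $A=W^{-1}g_u^{-1}\Hess u$. Moreover,
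$$\Ric(\xi,\xi)=\frac{K^\Sigma|\nabla u|^2}{W^2},\qquad\Delta_{g_u}w=\tr_{g_u}\Big(\Hess w-\frac{\langle\nabla u,\nabla w\rangle}{W^2}\Hess u\Big).$$
By \eqref{hyp}, we need a zero of
$$\Psi(u,w)=\big(\tr A-w,\ \Delta_{g_u}w-(|A|^2-\Ric(\xi,\xi))w\big)$$
with $w>0$.

On $U_I$ with $|I|=j$, use $g$-orthonormal frames obtained from the fixed coordinate charts of the pieces. The components of $\delta_j^{-1}\nabla u$ and of $\Hess u$ then have $C^{0,1/2}$ norm at most $C\|u\|_{\mathcal X}$, and $\delta_j^2K^\Sigma$ has $C^{0,1/2}$ norm at most $C$. Now $\Psi$ is a convergent power series in $w$, $\nabla u$, $\nabla w$, $\Hess u$, $\Hess w$ and $K^\Sigma|\nabla u|^2$. Since H\"older spaces are Banach algebras, $\Psi$ is a smooth map from a neighborhood of $0$ in $\mathcal X^2$ to $\mathcal Y^2$. It vanishes at $0$, and its derivative there is $(u,w)\mapsto(\Delta_gu-w,\Delta_gw)$.

Consider the equation $\Psi(\mathcal RF_1,\ep+\mathcal RF_2)=0$ for $(F_1,F_2)\in\mathcal Y^2$. At the origin, the derivative of its left side in $(F_1,F_2)$ is the isomorphism $(F_1,F_2)\mapsto(F_1-\mathcal RF_2,F_2)$. By the implicit function theorem, there is a solution for each small $\ep$. Differentiating the second component in $\ep$ shows that $\|F_2\|_{\mathcal Y}=o(\ep)$. Thus $w=\ep+o(\ep)$ uniformly on $\Sigma$, and $w>0$ for small $\ep>0$. Elliptic regularity shows that $u$ and $w$ are smooth.
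\end{proof}

The last step is a gluing of product pieces, in the spirit of M.~Gromov's graph manifolds of finite volume \cite{Gromov}.

\begin{proof}[Proof of Theorem \ref{limits} {\rm(ii)}]
Fix a compact connected surface $P$ of non-positive curvature with two boundary circles, of lengths $4$ and $1$, near which it is a flat cylinder. To obtain one, take a hyperbolic surface of genus one with two geodesic boundary circles whose lengths have ratio $4$. In both collars $dx^2+\cosh^2x\,dy^2$, replace $\cosh x$ by the same convex function, constant near $x=0$ and equal to $\cosh x$ further in. Then rescale.

A shortest path between the two boundary circles of $P$ is an embedded geodesic orthogonal to both. Call its length $l_0$. Put $\ep_j=4^{-j}\ep_0$, with $\ep_0$ so small that $\ep_jl_0<\delta_j$ for all $j$. Write $S^1(a)$ for the circle of length $a$, and $\ep_jP$ for $P$ with lengths multiplied by $\ep_j$.

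From the middle of each neck of $\Sigma$ with $|I|=j$, remove a cylinder $S^1(2\pi\delta_j)\times(0,\ep_jl_0)$. Take the product of what remains of each $\Pi_I$ with $S^1(\ep_{|I|})$. In place of each removed cylinder, insert $S^1(2\pi\delta_j)\times\ep_jP$. Its boundary tori are
$$S^1(2\pi\delta_j)\times S^1(\ep_{j-1})\qquad\text{and}\qquad S^1(2\pi\delta_j)\times S^1(\ep_j).$$
These match the tori of the two neighboring pieces, and all collars are flat products. We obtain a smooth $3$-manifold $N_0$ of non-positive sectional curvature.

Crossing a modified neck with $|I|=j$ still takes length at least $\delta_j\log4$, so $N_0$ is complete. Its volume is at most $C\sum_j3^j\ep_j<\infty$. In each inserted piece, consider the product of $S^1(2\pi\delta_j)$ with the shortest path in $\ep_jP$. Choose the gluing translations so that these cylinders join the slices $\Pi_I\times\{0\}$. The cylinders and slices together form a properly embedded totally geodesic copy of $\Sigma$ in $N_0$.

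Let $N=N_0\times(\R/\mathbb Z)$. The graph from Lemma \ref{graph} projects to a properly embedded surface in the totally geodesic submanifold $\Sigma\times(\R/\mathbb Z)$ of $N$. This surface has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} K.~Akutagawa and S.~Maeta,
{\em Biharmonic properly immersed submanifolds in Euclidean spaces},
Geom. Dedicata {\bf 164} (2013), 351--355.

\bibitem{Chen} B.-Y.~Chen,
{\em Some open problems and conjectures on submanifolds of finite type},
Soochow J. Math. {\bf 17} (1991), 169--188.

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau,
{\em Differential equations on Riemannian manifolds and their geometric applications},
Comm. Pure Appl. Math. {\bf 28} (1975), 333--354.

\bibitem{DDW} T.~D.~Dinh, N.~T.~Dung and G.~Wheeler,
{\em Liouville type results for super-$p$-biharmonic immersions and $p$-biharmonic submanifolds},
arXiv:2611.15212.

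\bibitem{FHY} Y.~Fu, M.-C.~Hong and D.~Yang,
{\em Biharmonic hypersurfaces in space forms},
arXiv:2610.04165.

\bibitem{Gri} A.~Grigor'yan,
{\em Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds},
Bull. Amer. Math. Soc. {\bf 36} (1999), 135--249.

\bibitem{Gromov} M.~Gromov,
{\em Manifolds of negative curvature},
J. Differential Geom. {\bf 13} (1978), 223--230.

\bibitem{Jiang} G.~Y.~Jiang,
{\em $2$-harmonic maps and their first and second variational formulas},
Chinese Ann. Math. Ser. A {\bf 7} (1986), 389--402.

\bibitem{KL} M.~Keller and D.~Lenz,
{\em Dirichlet forms and stochastic completeness of graphs and subgraphs},
J. Reine Angew. Math. {\bf 666} (2012), 189--223.

\bibitem{LM} E.~Loubeau and S.~Montaldo,
{\em Biminimal immersions},
Proc. Edinb. Math. Soc. {\bf 51} (2008), 421--437.

\bibitem{LMO} E.~Loubeau, S.~Montaldo and C.~Oniciuc,
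{\em The stress-energy tensor for biharmonic maps},
Math. Z. {\bf 259} (2008), 503--524.

\bibitem{Luo1} Y.~Luo,
{\em On biharmonic submanifolds in non-positively curved manifolds},
arXiv:1306.6069.

\bibitem{Luo2} Y.~Luo,
{\em The maximal principle for properly immersed submanifolds and its applications},
arXiv:1505.06555.

\bibitem{Maeta} S.~Maeta,
{\em Biminimal properly immersed submanifolds in complete Riemannian manifolds of non-positive curvature},
arXiv:1208.0473.

\bibitem{Maeta2} S.~Maeta,
{\em Biharmonic submanifolds in manifolds with bounded curvature},
Internat. J. Math. {\bf 27} (2016), 1650089.

\bibitem{NU} N.~Nakauchi and H.~Urakawa,
{\em Biharmonic submanifolds in a Riemannian manifold with non-positive curvature},
arXiv:1201.6455.

\bibitem{Nes} Yu.~Nesterov,
{\em Smooth minimization of non-smooth functions},
Math. Program. {\bf 103} (2005), 127--152.

\bibitem{Ou} Y.-L.~Ou,
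{\em Biharmonic hypersurfaces in Riemannian manifolds},
Pacific J. Math. {\bf 248} (2010), 217--232.

\bibitem{OT} Y.-L.~Ou and L.~Tang,
{\em On the generalized Chen's conjecture on biharmonic submanifolds},
Michigan Math. J. {\bf 61} (2012), 531--542.

\bibitem{PRS} S.~Pigola, M.~Rigoli and A.~G.~Setti,
{\em Maximum principles on Riemannian manifolds and applications},
Mem. Amer. Math. Soc. {\bf 174} (2005), no.~822.

\bibitem{Sakai} T.~Sakai,
{\em Riemannian geometry},
Transl. Math. Monographs {\bf 149}, Amer. Math. Soc., 1996.

\bibitem{Wang} Z.~Wang,
{\em Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms},
arXiv:2610.00214.

\end{thebibliography}

\end{document}
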